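\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[A short proof for log surfaces]{A short proof of the minimal model theorem for log surfaces in Fujiki's class $\mathcal C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's minimal model theorem for $\Q$-factorial or log canonical log surfaces in Fujiki's class $\mathcal C$. It is based on meromorphic two-forms and does not assume the projective case.
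\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $X$ be a compact normal complex analytic surface and let $\Delta$ be a $\Q$-divisor on $X$ with coefficients in $[0,1]$. The pair $(X,\Delta)$ is a \emph{log surface} if $K_X+\Delta$ is $\Q$-Cartier. It belongs to \emph{Fujiki's class $\mathcal C$} if $X$ is bimeromorphic to a compact K\"ahler manifold. Our purpose is to give a short proof of the following theorem of Fujino, which combines Theorems 1.1, 1.3, and 1.5 of \cite{fujino-c}.

\begin{thm}[Minimal model theorem]\label{main}
Let $(X,\Delta)$ be a log surface in Fujiki's class $\mathcal C$. Suppose that
\begin{itemize}
\item[(A)] $X$ is $\Q$-factorial, or
\item[(B)] $(X,\Delta)$ is log canonical.
\end{itemize}
Then there are projective bimeromorphic morphisms
$$
(X,\Delta)=(X_0,\Delta_0)\xrightarrow{\varphi_0}(X_1,\Delta_1)
\xrightarrow{\varphi_1}\cdots\xrightarrow{\varphi_{k-1}}
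(X_k,\Delta_k)=(X^*,\Delta^*)
$$
of log surfaces in class $\mathcal C$, with $\Delta_{i+1}=\varphi_{i*}\Delta_i$, which preserve each of the conditions {\em (A)} and {\em (B)}. The exceptional locus of $\varphi_i$ is a curve $C_i\simeq\mathbb P^1$ with $(K_{X_i}+\Delta_i)\cdot C_i<0$, and one of the following holds.
\begin{itemize}
\item[(i)] {\em (Good minimal model).} $K_{X^*}+\Delta^*$ is semi-ample.
\item[(ii)] {\em (Mori fiber space).} There is a surjective morphism $g\colon X^*\to W$ with connected fibers, where $W$ is a point or a smooth projective curve, such that $\rho(X^*/W)=1$ and $-(K_{X^*}+\Delta^*)$ is $g$-ample.
\end{itemize}
Moreover:
\begin{itemize}
\item[(1)] Each of the following properties holds for all the $X_i$ if it holds for one of them: being projective, having only rational singularities, being $\Q$-factorial.
\item[(2)] If $X$ is projective, then each $\varphi_i$ is the contraction of a $(K_{X_i}+\Delta_i)$-negative extremal ray of $\NE(X_i)$, so the sequence is a minimal model program in the usual sense.
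\item[(3)] $X$ is projective if $\kappa(X,K_X+\Delta)=-\infty$. In case {\em (A)}, it is also projective if $\kappa(X,K_X+\Delta)=2$.
\end{itemize}
\end{thm}

The hardest part is the semi-ampleness in (i). Our proof of it needs neither (A) nor (B).

\begin{thm}[Abundance theorem]\label{abundance}
Let $(X,\Delta)$ be any log surface in Fujiki's class $\mathcal C$. If $K_X+\Delta$ has non-negative degree on every curve, then it is semi-ample.
\end{thm}

The proof of Theorem \ref{main} in \cite{fujino-c} is built on the projective case \cite{fujino-surfaces}. That case uses the cone and contraction theorem for pairs which are not log canonical, vanishing theorems coming from mixed Hodge theory, and, following Fujita \cite{fujita}, a study of ruled surfaces and of indecomposable curves of canonical type. For (3) in case (B), \cite{fujino-c} also uses the classification of log canonical surface singularities. Tanaka \cite{tanaka} simplified parts of the projective theory and extended it to positive characteristic (see also \cite{fujino-tanaka}).

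For Moishezon surfaces with $\Delta=0$, Theorem \ref{abundance} is essentially due to Sakai \cite{sakai-class}. For algebraic surfaces, it was recently proved by Enokizono and Moriyama \cite{em}. They also allow positive characteristic, real coefficients, and a base variety, none of which we treat. In Kodaira dimension zero they combine Tanaka's arguments with Atiyah's classification of vector bundles on elliptic curves, and in the big case they follow the strategy of \cite{fujino-surfaces} with vanishing theorems for normal surfaces. Fujino, Moriyama, and Sato \cite{fms} revisit projectivity in negative Kodaira dimension and point out that it also follows from criteria of Brenton \cite{brenton} and Schr\"oer \cite{schroer}.

We use none of these results. Our inputs are the classical facts about smooth and normal surfaces stated in Section \ref{sec2}. The main observation is the following.
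\begin{quote}
If a meromorphic two-form $s$ has a pole along a curve $C$, then the divisor $\ddiv(s)+\Delta$ represents $K_X+\Delta$ and has coefficient at most $0$ along $C$.
\end{quote}
Near a contractible set of curves, this gives Lemma \ref{key}, which handles both the contractions $\varphi_i$ and abundance in the big case. On the whole of $X$, together with the Riemann--Roch formula on $X$ itself, it settles non-vanishing and Kodaira dimension zero in one paragraph when $H^1(X,\OO_X)=0$. When $H^1(X,\OO_X)\ne0$, the only serious case is that of an irrational ruled surface, and there we write the required two-forms down (Lemma \ref{ruled}). Projectivity in negative Kodaira dimension is a consequence of running the program and needs no separate argument.

Section \ref{sec2} fixes notation and lists what we quote. Section \ref{sec3} constructs the contractions, and Section \ref{sec4} the Mori fiber spaces. Theorem \ref{abundance} is proved in Section \ref{sec5} and Theorem \ref{main} in Section \ref{sec6}. Remarks at the ends of Sections \ref{sec3}--\ref{sec5} identify the ideas taken from earlier work.

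Throughout, a \emph{surface} is an irreducible compact normal complex analytic space of dimension two. A \emph{curve} is compact, reduced, and irreducible.

\section{Preliminaries}\label{sec2}

All the material in this section is standard.

\begin{defn}[Divisors and two-forms]
The canonical sheaf $\omega_X=\OO_X(K_X)$ of a surface $X$ is the sheaf of holomorphic two-forms on the smooth locus, pushed forward to $X$. It may have no global meromorphic section, so $K_X$ is only a symbol. We call $K_X+D$ \emph{$\Q$-Cartier} if $(\omega_X^{\otimes m}\otimes\OO_X(mD))^{**}$ is invertible for some $m>0$ with $mD$ integral. On an open set where a non-zero meromorphic two-form $s$ is given, $\ddiv(s)$ represents $K_X$, and $s$ is a section of $\omega_X$ exactly when $\ddiv(s)\ge0$. We call $X$ \emph{$\Q$-factorial} if all Weil divisors on $X$ are $\Q$-Cartier.

A \emph{$\Q$-line bundle} is an element $A$ of $\Pic(X)\otimes\Q$. We write this group additively and denote equality in it by $\sim_\Q$. We call $A$ \emph{nef} if $A\cdot C\ge0$ for all curves $C$. Its Iitaka dimension satisfies $\kappa(A)\ge0$ if and only if $A$ is represented by an effective $\Q$-divisor, and $\kappa(A)\ge1$ if and only if it is represented by two different ones. Pull-back by a surjective morphism of surfaces preserves $\kappa$ (\cite[Theorem 5.13]{ueno}).
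\end{defn}

\begin{defn}[Intersection numbers]
We use Mumford's intersection theory (see \cite{sakai-weil}). For a resolution $f\colon Y\to X$ and a $\Q$-divisor $D$ on $X$, the divisor $f^*D$ is determined by $f_*f^*D=D$ and by $f^*D\cdot E=0$ for all exceptional curves $E$. One puts $D\cdot D'=f^*D\cdot f^*D'$. The pull-back by any bimeromorphic morphism of surfaces is then defined by the same rule. The exceptional curves of such a morphism have a negative definite intersection matrix, pull-backs of effective divisors are effective, and distinct curves meet non-negatively. For a $\Q$-line bundle $A$ we put $A\cdot K_X=f^*A\cdot K_Y$.
\end{defn}

Besides the Hodge index theorem, the Riemann--Roch formula on smooth surfaces, and Serre duality, we quote the following results.

\begin{thm}[Classical results]\label{classical}
Let $X$ be a surface and let $Y$ be a smooth surface.
\begin{itemize}
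\item[(a)] {\em (Grauert; see \cite[Theorem (1.2)]{sakai-weil}).} Finitely many curves on $X$ with negative definite intersection matrix form the exceptional locus of a bimeromorphic morphism onto a surface.
\item[(b)] {\em (Laufer \cite[Theorem 3.4]{laufer}).} If $f\colon Y\to X$ is a resolution, then $R^1f_*\OO_Y$ and $\omega_X/f_*\omega_Y$ have the same finite length at every point.
\item[(c)] {\em (Nakai--Moishezon).} If $Y$ is Moishezon or has a line bundle of positive square, then it is projective {\em (\cite[Chapter IV, Section 6]{bhpv})}. A $\Q$-line bundle on $X$ with positive square and positive degree on all curves is ample {\em (\cite[Theorem 3.11]{kollar}}, applied to the Moishezon space $X${\em )}.
\item[(d)] {\em (Enriques--Kodaira; see \cite[Chapter VI]{bhpv}).} Let $Y$ be in class $\mathcal C$. If $\kappa(Y)=-\infty$, then $Y$ is projective; if in addition $H^1(Y,\OO_Y)\ne0$, then $Y$ is obtained by blowing up a $\mathbb P^1$-bundle over a curve of positive genus. If $\kappa(Y)=0$ and $H^1(Y,\OO_Y)\ne0$, then the minimal model of $Y$ has a finite \'etale cover which is a complex torus.
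\item[(e)] {\em (Mori; see \cite[Theorem 1.24]{km}).} If $Y$ is projective, then every $K_Y$-negative extremal ray of $\NE(Y)$ is spanned by a curve.
\item[(f)] {\em (Zariski; see \cite[Chapter III, (8.2)]{bhpv}).} Let $p\colon Y\to B$ be a surjective morphism with connected fibers onto a smooth curve. A $\Q$-divisor of square zero supported in fibers of $p$ is the pull-back of a $\Q$-divisor on $B$.
\end{itemize}
\end{thm}

We also use two general facts about a proper morphism whose fibers have dimension at most one. The second direct image of every coherent sheaf vanishes. A line bundle of positive degree on all curves in the fibers is relatively ample; if there is such a line bundle and the target is projective, then the source is projective.

\begin{lem}[Negativity lemma]\label{negativity}
Let $N$ be a one-dimensional fiber of a bimeromorphic morphism of surfaces. Let $G$ be a $\Q$-Cartier $\Q$-divisor defined near $N$, with no negative coefficient outside $N$, such that $G\cdot C\le0$ for all curves $C\subset N$. Then $G\ge0$, and $\Supp G$ either contains $N$ or is disjoint from $N$.
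\end{lem}

\begin{proof}
Write $G=G_+-G_-$ with $G_\pm\ge0$ having no common component. Then $0\ge G\cdot G_-\ge-G_-^2$, so $G_-=0$. Suppose that $\Supp G$ meets $N$ without containing it. As $N$ is connected, some curve $C\subset N$ meets $\Supp G$ without lying in it. Then $G\cdot C>0$, a contradiction.
\end{proof}

\begin{notation}\label{notation}
Given a log surface $(X,\Delta)$, we always denote its minimal resolution by $f\colon Y\to X$ and put
$$
L=K_X+\Delta,\qquad M=f^*L=K_Y+\Delta_Y,\qquad f_*\Delta_Y=\Delta.
$$
Since $K_Y$ is non-negative on the $f$-exceptional curves, $\Delta_Y\ge0$ by Lemma \ref{negativity}. Hence
\begin{equation}\label{eq-kappa}
\kappa(L)=\kappa(M)\ge\kappa(Y).
\end{equation}
The pair $(X,\Delta)$ is \emph{log canonical} if, on every resolution, the divisor defined in the same way as $\Delta_Y$ has coefficients at most one. In that case $(Y,\Delta_Y)$ is again a log surface.
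\end{notation}

\begin{lem}[Riemann--Roch]\label{rr}
For a line bundle $A$ on a surface $X$,
$$
h^0(A)+h^0(K_X-A)\ge 1-h^1(\OO_X)+h^0(K_X)+\tfrac12A\cdot(A-K_X).
$$
\end{lem}

\begin{proof}
Let $f\colon Y\to X$ be a resolution. By the Leray spectral sequence, $\chi(X,A)-\chi(Y,f^*A)$ is the length of $R^1f_*\OO_Y$, which does not depend on $A$. Thus $\chi(X,A)=\chi(\OO_X)+\frac12A\cdot(A-K_X)$. Since $X$ is Cohen--Macaulay, Serre duality \cite{ramis-ruget} gives $h^2(A)=h^0(K_X-A)$ and $h^2(\OO_X)=h^0(K_X)$.
\end{proof}

\begin{lem}[{cf.~\cite[Lemma 4.1]{fujino-c}}]\label{push}
Let $\varphi\colon X\to X'$ be a bimeromorphic morphism of surfaces and let $H$ be an effective ample divisor on $X$. If $\varphi_*H$ is $\Q$-Cartier, then it is ample.
\end{lem}

\begin{proof}
We have $\varphi_*H\cdot\Gamma=H\cdot\varphi^*\Gamma>0$ for every curve $\Gamma$ on $X'$. As $\varphi_*H$ is effective and non-zero, its square is positive. Apply Theorem \ref{classical} (c).
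\end{proof}

\begin{lem}[{cf.~\cite[(4.1)]{fujita}}]\label{pencil}
Let $G$ be a nef $\Q$-line bundle on a smooth surface $Y$ with $G^2=0$ and $\kappa(G)\ge1$. Then $G\sim_\Q p^*H$, where $p\colon Y\to W$ is a morphism with connected fibers onto a smooth projective curve and $H$ is an ample $\Q$-divisor on $W$.
\end{lem}

\begin{proof}
Take a pencil in some $|mG|$ and write a member as $A+Z$, with $Z$ the fixed part. Both $G$ and $A$ are nef. From $G\cdot(A+Z)=0$ we get $G\cdot A=0$, and then $A^2=A\cdot Z=0$. So the moving part of the pencil has no base point. Let $p$ be the Stein factorization of the resulting map to $\mathbb P^1$. The non-zero effective divisor $A+Z$ lies in fibers of $p$ and has square zero, so Theorem \ref{classical} (f) applies.
\end{proof}

\section{Contraction theorem}\label{sec3}

In the next two lemmas, $(X,\Delta)$ is a log surface, $\varphi\colon X\to X'$ is a bimeromorphic morphism onto a surface, and $N=\varphi^{-1}(P)$ is a one-dimensional fiber. We put $h=\varphi\circ f$. Since $R^2\varphi_*\OO_X=0$, the Leray spectral sequence gives an exact sequence
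\begin{equation}\label{eq-leray}
0\to R^1\varphi_*\OO_X\to R^1h_*\OO_Y\to\varphi_*R^1f_*\OO_Y\to0.
\end{equation}

\begin{lem}[Key lemma]\label{key}
Suppose that $L\cdot C\le0$ for all curves $C\subset N$. Then $(R^1\varphi_*\OO_X)_P=0$, or $L\sim_\Q0$ on a neighborhood of $N$.
\end{lem}

\begin{proof}
Let $\ell$ denote the length at $P$. We have $h_*\omega_Y\subset\varphi_*\omega_X\subset\omega_{X'}$, and $\varphi_*\omega_X/h_*\omega_Y$ embeds in $\varphi_*(\omega_X/f_*\omega_Y)$. By Theorem \ref{classical} (b) for $h$ and $f$, and by \eqref{eq-leray},
\begin{align*}
\ell(\omega_{X'}/\varphi_*\omega_X)
&\ge\ell(\omega_{X'}/h_*\omega_Y)-\ell\bigl(\varphi_*(\omega_X/f_*\omega_Y)\bigr)\\
&=\ell(R^1h_*\OO_Y)-\ell(\varphi_*R^1f_*\OO_Y)=\ell(R^1\varphi_*\OO_X).
\end{align*}
Suppose that the last number is positive. Then some germ $s\in\omega_{X',P}$ does not lie in $\varphi_*\omega_X$. As the quotient has finite length, $s$ is a meromorphic two-form on a neighborhood of $N$. It has no pole outside $N$, and it has a pole along some curve $C\subset N$.

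The divisor $G=\ddiv(s)+\Delta$ represents $L$ near $N$, so it satisfies the hypotheses of Lemma \ref{negativity}. But $\mult_CG\le-1+1=0$. Hence $\Supp G$ is disjoint from $N$, and $L\sim_\Q0$ near $N$.
\end{proof}

The first alternative has the consequences familiar from rational singularities.

\begin{lem}\label{rational}
Suppose that $(R^1\varphi_*\OO_X)_P=0$.
\begin{itemize}
\item[(a)] Every curve $C\subset N$ is isomorphic to $\mathbb P^1$.
\item[(b)] A $\Q$-line bundle of degree zero on all curves in $N$ is $\Q$-linearly trivial near $N$.
\item[(c)] If $X$ is $\Q$-factorial, then $K_{X'}$ and all Weil divisors on $X'$ are $\Q$-Cartier at $P$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The ideal sheaf of $C$ has no second direct image. So $H^1(C,\OO_C)$ is a quotient of $(R^1\varphi_*\OO_X)_P=0$.

(b) The exponential sequence gives an injection
$$
(R^1\varphi_*\OO_X^*)_P\hookrightarrow(R^2\varphi_*\mathbb Z)_P
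=H^2(N,\mathbb Z)=\bigoplus_{C\subset N}\mathbb Z,
$$
which sends a line bundle to its degrees on the curves of $N$.

(c) Let $D'$ be a Weil divisor on $X'$ and $D$ its strict transform, or let $D'=K_{X'}$ and $D=K_X=L-\Delta$. Then $D$ and the curves of $N$ are $\Q$-Cartier. By negative definiteness, there is a $\Q$-divisor $E$ supported on $N$ such that $D+E$ has degree zero on all curves of $N$. By (b), some $\OO_{X'}(mD')$ with $m>0$ is trivial on a punctured neighborhood of $P$. This sheaf is reflexive, so it is trivial near $P$.
\end{proof}

\begin{thm}[Contraction theorem]\label{contraction}
Let $(X,\Delta)$ be a log surface satisfying {\em (A)} or {\em (B)}, and let $C$ be a curve with $C^2<0$ and $L\cdot C<0$. Then $C\simeq\mathbb P^1$, $C$ is $\Q$-Cartier, and $C=\Exc(\varphi)$ for a projective bimeromorphic morphism $\varphi\colon X\to X'$ onto a surface. Put $\Delta'=\varphi_*\Delta$. Then $(X',\Delta')$ is a log surface, it is log canonical if $(X,\Delta)$ is, and
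\begin{equation}\label{eq-discrepancy}
K_X+\Delta=\varphi^*(K_{X'}+\Delta')+aC\quad\text{with } a>0.
\end{equation}
Each of the three properties in Theorem \ref{main} {\em (1)} holds for $X$ if and only if it holds for $X'$.
\end{thm}

\begin{proof}
Let $\varphi$ contract $C$ to a point $P$, by Theorem \ref{classical} (a). It is projective because $-L$ is $\varphi$-ample. Since $L\cdot C\ne0$, Lemma \ref{key} gives $R^1\varphi_*\OO_X=0$. So $C\simeq\mathbb P^1$. By \eqref{eq-leray}, $X$ has only rational singularities if and only if $X'$ does.

We claim that $K_{X'}$ and all Weil divisors on $X'$ are $\Q$-Cartier at $P$, and that all Weil divisors on $X$ are $\Q$-Cartier along $C$. In case (A) this follows from Lemma \ref{rational} (c). In case (B) we apply Lemma \ref{key} to the log surface $(Y,\Delta_Y)$ and to $h=\varphi\circ f$. The degree of $M$ is zero on the $f$-exceptional curves and negative on the strict transform of $C$. Therefore $(R^1h_*\OO_Y)_P=0$, and $R^1f_*\OO_Y$ vanishes along $C$ by \eqref{eq-leray}. Since $Y$ is smooth, Lemma \ref{rational} (c) for $h$ and for $f$ proves the claim.

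As $X\setminus C\simeq X'\setminus\{P\}$, the claim shows that $C$ and $K_{X'}+\Delta'$ are $\Q$-Cartier, and that $X$ is $\Q$-factorial if and only if $X'$ is. With Lemma \ref{push}, it also shows that $X'$ is projective if $X$ is. The converse holds because $\varphi$ is projective. Finally, the number $a$ defined by the equality in \eqref{eq-discrepancy} satisfies $aC^2=L\cdot C$, so it is positive. Pulling this equality back to resolutions shows that log canonicity is preserved.
\end{proof}

\begin{rem}
The use of Grauert's theorem to run a minimal model program on normal surfaces is due to Sakai \cite{sakai-weil, sakai-structure}, and it is also the method of \cite{fujino-c} when $\kappa(L)\ge0$. Lemma \ref{rational} is in the spirit of Artin \cite{artin}. The closest precursor of Lemma \ref{key} known to us is in Schr\"oer's paper \cite{schroer}, where the contractibility of a negative definite curve $R$ is deduced from the behavior of the linear systems $|K_X+mR|$. When $-L$ is $\varphi$-ample, the vanishing of $R^1\varphi_*\OO_X$ is proved by a different method in \cite[Theorem 6.2]{fujino-tanaka} and \cite[Theorem 11.3]{fujino-c}.
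\end{rem}

\section{Mori fiber spaces}\label{sec4}

We now treat the case in which $L$ is not nef but there is no curve to contract. We do not assume that $X$ is projective.

\begin{thm}\label{mori}
Let $(X,\Delta)$ be a log surface in class $\mathcal C$. Suppose that $L$ is not nef, and that $C^2\ge0$ for every curve $C$ with $L\cdot C<0$. Then $X$ is projective and has a morphism $g\colon X\to W$ as in Theorem \ref{main} {\em (ii)}.
\end{thm}

\begin{proof}
A curve with $C^2\ge0$ meets all effective divisors non-negatively. So the hypotheses imply $\kappa(L)=-\infty$, and $Y$ is projective by \eqref{eq-kappa} and Theorem \ref{classical} (d).

\setcounter{step}{0}
\begin{step}[An extremal curve]
Let $V\subset N_1(Y)$ be the orthogonal complement of the $f$-exceptional curves. By means of $f^*$ we regard $L$ and the divisors on $X$ as elements of $V$. Then $f_*$ becomes the orthogonal projection onto $V$. The closed convex cone $\Lambda=V\cap\NE(Y)$ contains no line. Since $f^*$ preserves effectivity, $\Lambda$ contains all curves of $X$, and $f_*\NE(Y)=\Lambda$.

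As $L$ is not nef, it is negative on some extremal ray $R$ of $\Lambda$. Write a generator of $R$ as a finite sum of extremal classes of $\NE(Y)$ and apply $f_*$. We find an extremal class $z\in\NE(Y)$ such that $f_*z$ spans $R$. In particular, $(K_Y+\Delta_Y)\cdot z=L\cdot f_*z<0$.

If $K_Y\cdot z<0$, then $z$ is a multiple of a curve by Theorem \ref{classical} (e). Otherwise $E\cdot z<0$ for some component $E$ of $\Delta_Y$. Since $z$ is a limit of effective classes, we can write $z=aE+z'$ with $a\ge0$, $z'\in\NE(Y)$, and $E\cdot z'\ge0$. Then $a>0$, and $z$ is a multiple of $E$ by extremality. In both cases $R$ is spanned by a curve $C$ on $X$. By hypothesis, $C^2\ge0$.
\end{step}

\begin{step}[$C^2>0$]
In this case $f^*C$ is an interior point of $\NE(Y)$ (see \cite[Corollary 1.21]{km}). So the extremal ray $R$ meets the interior of $\Lambda$ in $V$, which forces $\dim V=1$. Hence $-L$ and all curves on $X$ are numerically positive multiples of $C$. By Theorem \ref{classical} (c), $-L$ is ample. We take $W$ to be a point.
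\end{step}

\begin{step}[$C^2=0$]
Now $G=f^*C$ is nef, $G^2=0$, and $K_Y\cdot G\le M\cdot G<0$. Let $n>0$ be such that $nG$ is integral. We have $h^0(K_Y-nG)=0$, because $(K_Y-nG)\cdot G<0$. By Riemann--Roch, $h^0(nG)\ge\chi(\OO_Y)-\frac n2K_Y\cdot G$, so $\kappa(G)\ge1$.

Let $p\colon Y\to W$ be given by Lemma \ref{pencil}. The $f$-exceptional curves are orthogonal to $G$, so they lie in fibers of $p$. Since $X$ is normal, $p=g\circ f$ for a morphism $g\colon X\to W$ with connected fibers. The class of every fiber of $g$ lies in $R$. By extremality, every component of a fiber spans $R$. Thus $\rho(X/W)=1$ and $-L$ is $g$-ample. As $W$ is projective, so is $X$.\qedhere
\end{step}
\end{proof}

\begin{rem}
Deriving the cone theorem for a singular surface from Mori's theorem on a resolution is a known technique; see \cite{kollar-kovacs} and \cite{tanaka}. For $\Delta=0$, compare Sakai's structure theory of normal surfaces \cite{sakai-structure}.
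\end{rem}

\section{Abundance theorem}\label{sec5}

The proof of Theorem \ref{abundance} requires one more lemma. In it, a prime divisor is \emph{horizontal} if it dominates the base curve and \emph{vertical} otherwise.

\begin{lem}[Irrational ruled surfaces]\label{ruled}
Let $p\colon Y\to B$ be obtained by blowing up a $\mathbb P^1$-bundle over a smooth projective curve of positive genus, and let $F$ be a general fiber. Let $\Theta$ be an effective $\Q$-divisor on $Y$ whose horizontal components have coefficients at most one. If $\Theta\cdot F\ge2$, then $\kappa(K_Y+\Theta)\ge0$. If $\Theta\cdot F>2$, then $\kappa(K_Y+\Theta)\ge1$.
\end{lem}

\begin{proof}
The generic fiber of $p$ is $\mathbb P^1_k$, where $k=\mathbb C(B)$. Take a finite extension $k'/k$ over which the horizontal components of $\Theta$ split into rational points. Let $\pi\colon Y'\to Y$ be the normalization of $Y$ in the function field of $\mathbb P^1_{k'}$. It is finite, and it ramifies only along vertical divisors. Hence the horizontal part of $\pi^*\Theta$ is
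$$
\sum_{i=1}^nc_iS_i,\qquad 0<c_i\le1,\qquad\sum_ic_i=\Theta\cdot F,
$$
where the $S_i$ correspond to distinct $k'$-points of $\mathbb P^1_{k'}$.

\setcounter{step}{0}
\begin{step}[Two sections]
We show that, for $i\ne j$,
\begin{equation}\label{eq-two}
\pi^*K_Y+S_i+S_j\sim V_{ij}\quad\text{with $V_{ij}$ effective and vertical.}
\end{equation}
Choose a holomorphic one-form $\eta\ne0$ on $B$, and a coordinate $t$ on $\mathbb P^1_{k'}$ with its zero at $S_i$ and its pole at $S_j$. Consider the rational two-form
$$
s=\frac{dt}{t}\wedge\eta
$$
on $Y'$. The horizontal part of $\ddiv(s)$ is $-S_i-S_j$. Let $E$ be a vertical prime divisor on $Y'$, let $e$ be the ramification index of $\pi$ along $E$, and let $b\in k$ be a local parameter at the image of $E$ in $B$. Then
$$
s=\frac{\eta}{db}\cdot b\cdot\Bigl(\frac{dt}{t}\wedge\frac{db}{b}\Bigr).
$$
Along $E$, the first factor is regular and the second vanishes to order at least $e$. The third is a wedge product of logarithmic forms, so it has at most a simple pole. Thus $\mult_E\ddiv(s)\ge e-1$. Subtracting the ramification divisor of $\pi$ from $\ddiv(s)$ gives \eqref{eq-two}.
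\end{step}

\begin{step}[Convex combinations]
The vertices of the polytope
$$
\Bigl\{x\in[0,1]^n \Bigm| \sum_ix_i=2\Bigr\}
$$
are the sums of two distinct standard basis vectors. Indeed, a point with one non-integral coordinate has a second one, and so it is not a vertex. Let $x\in\Q^n$ satisfy $0\le x_i\le c_i$ and $\sum x_i=2$. Then $x$ is a rational convex combination of the vertices. The same combination of the relations \eqref{eq-two} gives
$$
\pi^*(K_Y+\Theta)\sim_\Q\sum_i(c_i-x_i)S_i+(\text{an effective vertical $\Q$-divisor}).
$$
The right-hand side is effective, and its horizontal part determines $x$. If $\sum c_i\ge2$, we may take $x_i=2c_i/\sum_jc_j$. If $\sum c_i>2$, this point satisfies $0<x_i<c_i$ and can be perturbed, so there is more than one choice of $x$. Since $\pi^*$ preserves $\kappa$, both assertions follow.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{abundance}]
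We use Notation \ref{notation}. By \eqref{eq-kappa} and Theorem \ref{classical} (d), either $Y$ is projective or $\kappa(L)\ge0$. Since $L$ is nef, in both cases $L^2\ge0$ and
\begin{equation}\label{eq-anti}
\kappa(-L)\ge0\quad\Longrightarrow\quad L\sim_\Q0.
\end{equation}
Since $f_*\OO_Y=\OO_X$, the $\Q$-line bundle $L$ is semi-ample, or $\Q$-linearly trivial, as soon as $M$ is.

\setcounter{step}{0}
\begin{step}[$L^2>0$]\label{step-big}
Here $Y$ is projective. Consider the curves $C$ on $X$ with $L\cdot C=0$. By the Hodge index theorem, a non-zero effective combination of them has negative square. The same then holds for any non-zero combination, because $(G_+-G_-)^2\le G_+^2+G_-^2$ when $G_\pm\ge0$ have no common component. So these curves are numerically independent, finite in number, and negative definite. Let $\varphi\colon X\to X'$ contract them.

Let $N$ be a one-dimensional fiber of $\varphi$. By Lemma \ref{rational} (b), both alternatives of Lemma \ref{key} give $L\sim_\Q0$ near $N$. Hence $L\sim_\Q\varphi^*L'$ for a $\Q$-line bundle $L'$ on $X'$. It has positive square and positive degree on every curve, so it is ample by Theorem \ref{classical} (c). Thus $L$ is semi-ample.
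\end{step}

If $L^2=0$ and $\kappa(L)\ge1$, then $M$ is semi-ample by Lemma \ref{pencil}. From now on we assume that
$$
L^2=0\quad\text{and}\quad\kappa(L)\le0,
$$
and we prove that $L\sim_\Q0$.

\begin{step}[$H^1(X,\OO_X)=0$]
Take $m\ge2$ such that $mL$ is a line bundle. If $|K_X-mL|$ has a member $G$, then $-(m-1)L\sim_\Q G+\Delta\ge0$, and we conclude by \eqref{eq-anti}. Otherwise, since $-L\cdot K_X=L\cdot\Delta\ge0$, Lemma \ref{rr} gives
$$
1\ge h^0(mL)\ge1+h^0(K_X)+\frac m2\,L\cdot\Delta.
$$
Hence $h^0(K_X)=0$, $L\cdot K_X=0$, and there is a divisor $D\in|mL|$.

Suppose that $D\ne0$. Then $h^0(-D)=0$, and Lemma \ref{rr} for $A=-D$ gives $h^0(K_X+D)\ge1$. So there is a meromorphic two-form $s\ne0$ on $X$ with $\ddiv(s)+D\ge0$. Since $h^0(K_X)=0$, it has a pole along some component $C$ of $D$. The effective $\Q$-divisors
$$
D_1=D+\ddiv(s)+\Delta\quad\text{and}\quad D_2=D+\tfrac1mD
$$
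both represent $(m+1)L$. They are different, because
$$
\mult_CD_1\le\mult_CD<\mult_CD_2.
$$
This contradicts $\kappa(L)\le0$. Therefore $D=0$.
\end{step}

It remains to treat the case $H^1(X,\OO_X)\ne0$. The map $f^*\colon H^1(X,\OO_X)\to H^1(Y,\OO_Y)$ is injective by the Leray spectral sequence, and $\kappa(Y)\le0$ by \eqref{eq-kappa}. So $Y$ is described by Theorem \ref{classical} (d).

\begin{step}[$H^1(X,\OO_X)\ne0$ and $\kappa(Y)=-\infty$]\label{step-ruled}
We have $p\colon Y\to B$ and $F$ as in Lemma \ref{ruled}, and $H^1(Y,\OO_Y)=p^*H^1(B,\OO_B)$. Take $0\ne\alpha\in H^1(X,\OO_X)$ and write $f^*\alpha=p^*\beta$, so that $\beta\ne0$. This class vanishes on the normalization of any $f$-exceptional curve. By the trace map, it does not vanish on the normalization of any horizontal curve. So no horizontal curve is $f$-exceptional, and the horizontal coefficients of $\Delta_Y$ are at most one.

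Since $M$ is nef, $\Delta_Y\cdot F\ge2$. Lemma \ref{ruled} and $\kappa(M)\le0$ now show that $\Delta_Y\cdot F=2$ and that $M\sim_\Q D$ for some $D\ge0$. Then $D\cdot F=0$ and $D^2=0$. By Theorem \ref{classical} (f), $D$ is the pull-back of an effective $\Q$-divisor on $B$. As $\kappa(M)\le0$, we get $D=0$.
\end{step}

\begin{step}[$H^1(X,\OO_X)\ne0$ and $\kappa(Y)=0$]
Let $\sigma\colon Y\to S$ be the minimal model and let $T\to S$ be a finite \'etale cover by a torus. For any non-zero effective divisor $G$ on $T$, the theorem of the square (\cite[Theorem 2.3.3]{bl}) gives $t_a^*G+t_{-a}^*G\sim2G$ for all translations $t_a$, so $\kappa(G)\ge1$. Hence $\kappa(\Gamma)\ge1$ for every curve $\Gamma$ on $S$.

Since $K_S\sim_\Q0$, we have $K_Y\sim_\Q E$ with $E\ge0$ and $\Supp E=\Exc(\sigma)$. So $M\sim_\Q D:=E+\Delta_Y$. If a component of $D$ mapped onto a curve $\Gamma\subset S$, then $D\ge\varepsilon\sigma^*\Gamma$ for some $\varepsilon>0$, and we would have $\kappa(M)\ge1$. Thus $D$ is $\sigma$-exceptional, and $D^2=0$ forces $D=0$.\qedhere
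\end{step}
\end{proof}

\begin{rem}
The statement of Lemma \ref{ruled} is not new. It is a case of the subadditivity of logarithmic Kodaira dimensions, and for $\mathbb P^1$-bundles the non-vanishing goes back to \cite[(2.2)]{fujita}. Splitting the boundary into sections by a base change is familiar from the canonical bundle formula for $\mathbb P^1$-fibrations (see \cite{kawamata}).

In the proof of Theorem \ref{abundance}, Step \ref{step-big} contracts the curves of degree zero and then applies the Nakai--Moishezon criterion, as in the first proof of \cite[Theorem 2.1]{fujino-tanaka}. The first paragraph of Step \ref{step-ruled} takes the place of \cite[Lemma 5.2]{fujino-surfaces}, which reaches the same conclusion from $\Q$-factoriality.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec6}

It remains to put the three preceding sections together.

\begin{proof}[Proof of Theorem \ref{main}]
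As long as $X_i$ contains a curve $C_i$ with $C_i^2<0$ and $(K_{X_i}+\Delta_i)\cdot C_i<0$, we contract it by Theorem \ref{contraction}. This preserves (A), (B), and membership in class $\mathcal C$. The curves contracted by $Y\to X_i$ have a negative definite intersection matrix, so there are at most $b_2(Y)$ of them. Their number increases with $i$. Hence the process stops at some $(X^*,\Delta^*)$.

If $K_{X^*}+\Delta^*$ is nef, then (i) holds by Theorem \ref{abundance}. Otherwise Theorem \ref{mori} shows that (ii) holds and that $X^*$ is projective.

Assertion (1) is part of Theorem \ref{contraction}. If $X$ is projective, then so are all the $X_i$. The $\Q$-Cartier curve $C_i$ has negative square, so it spans an extremal ray of $\NE(X_i)$ and is the only curve in that ray (see \cite[Lemma 1.22]{km}). This gives (2).

If $\kappa(X,K_X+\Delta)=-\infty$, then (i) is impossible by \eqref{eq-discrepancy}. So $X^*$ is projective, and $X$ is projective by (1). If $\kappa(X,K_X+\Delta)=2$, then $Y$ is Moishezon, hence projective. In case (A), Lemma \ref{push} applied to $f$ then shows that $X$ is projective. This proves (3).
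\end{proof}

\begin{rem}
Apart from the last assertion of (3), conditions (A) and (B) enter only through Theorem \ref{contraction}. They cannot simply be dropped from Theorem \ref{main}, since the minimal model program can fail for a general log surface (see \cite{moriyama} and \cite{em}).
\end{rem}

\end{document}
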